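\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact Current and Finite-Size Scaling on a Lattice with a Dynamical Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ribosomes and motor proteins can be stopped by a piece of track that folds when it is left unoccupied. A minimal model is the totally asymmetric exclusion process on a ring, with one site that closes at rate $f$ when empty and reopens at rate $u$. Its intermittent current has so far been described by simulations and mean-field arguments. We determine this current rigorously when $f$ is small compared with the hopping rate, for every opening rate and every ring size. For rare openings we obtain an explicit finite-size scaling function. It proves that a finite ring carries less than the plateau current below half filling and more above it, and it gives the exact crossover length. The two known mean-field formulas are its limiting cases. We also show, for arbitrary rates, that a dynamical defect never transmits more than the static defect with the same mean rate, so that it always lowers the maximal current.
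\end{abstract}

\maketitle

A track that carries molecular traffic is often reshaped by that traffic. An mRNA hairpin stops ribosomes while it is folded, and it can fold only when no ribosome covers it. Turci, Parmeggiani, Pitard, Romano and Ciandrini~\cite{Turci} reduced this feedback to a totally asymmetric simple exclusion process (TASEP) with hopping rate $\gamma$ and one \emph{dynamical defect}. For $u<f<\gamma$ they observed bursts of particles and proposed the intermittent mean-field (IMF) current
\begin{equation}
J_{\rm IMF}=\gamma\tilde\rho(1-\tilde\rho)\,\frac{u}{u+f(1-\tilde\rho)} .
\label{imf}
\end{equation}
Here $\tilde\rho=1/2$ on the plateau of a large ring, and $\tilde\rho$ is the mean density $\rho$ on a very small ring. At intermediate sizes their simulations show a reduced current for $\rho<1/2$ and an enhanced one for $\rho>1/2$. They traced this to the return of a shock to the defect, but gave no formula for it.

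Later work on dynamic obstacles rests on simulation, mean-field closures and low-density expansions~\cite{Sahoo,Waclaw,Szavits}. For traffic lights with a prescribed schedule there are hydrodynamic descriptions of the TASEP~\cite{Popkov,Arita}, and variational and homogenization results for continuum models~\cite{Daganzo,Jin,Galise}. These do not cover a gate whose closing rate is set by the occupation of one lattice site. Such a gate also spoils the usual monotone coupling, since emptying the site earlier lets it close earlier.

In this work we derive the current from the microscopic dynamics in the whole regime $f\ll\gamma$. We show where Eq.~(\ref{imf}) is exact and find what replaces it elsewhere. We borrow the variational coupling of Sepp\"al\"ainen~\cite{Sepp99}, the local comparison method of Cator and Pimentel~\cite{Cator}, and the last-passage description of a slow bond~\cite{Sepp01,BSS}.

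\section{The Model}

A ring of $L\ge3$ sites carries $N$ particles, $0<N<L$, with occupations $\eta_t(x)\in\{0,1\}$. Particles hop to the right at rate $\gamma$ onto empty sites. Site $0$ is the defect. When open and empty it closes at rate $f>0$. When closed it admits no particle, and it reopens at rate $u>0$. We write $J$ for the stationary current, and $P_o$, $P_c$ for the stationary probabilities of the open and closed states.

The \emph{free} process is the TASEP without the defect. Its stationary law is uniform and its current is
\[
J_0=\gamma\,\frac{N(L-N)}{L(L-1)} .
\]

The \emph{burst} $B$ is the number of particles entering the defect in one open period. Every entry must win a race against closing. Whatever the configuration at the opening, therefore,
\begin{equation}
\mathbb P(B\ge k)\le\Big(\frac{\gamma}{\gamma+f}\Big)^k .
\label{geom}
\end{equation}
If $\bar B$ is the stationary mean burst, then
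\begin{equation}
J=uP_c\bar B\le \gamma u/f .
\label{burst}
\end{equation}

\section{Exact Results}

We consider sequences of systems with
\begin{equation}
\frac f\gamma\to0,\quad \frac NL\to\rho\in(0,1),\quad
\frac uf\to a,\quad \frac{fL}{\gamma}\to\ell ,
\label{limit}
\end{equation}
where $a,\ell\in[0,\infty]$. The symbol $\sim$ means that the ratio of the two sides tends to one.

Put $m=\min(\rho,1-\rho)$ and $\varsigma=\operatorname{sgn}(2\rho-1)$. For $0<\ell<\infty$ define
\begin{equation}
b(t)=\min_{k=0,1,\dots}\Big[km\ell+\frac{(t-k\ell)_+^2}{4t}\Big],
\label{b}
\end{equation}
with $b(0)=0$, and
\begin{equation}
\tilde\rho(t)=\frac12+\frac\varsigma2\min\Big(1,\frac{k\ell}{t}\Big)
\quad\text{for } t_{k-1}\le t<t_k .
\label{rhot}
\end{equation}
Here $t_{-1}=0$ and
\begin{equation}
\frac{t_k}{\ell}=
\begin{cases}
\dfrac{2k+1}{2(1-2m)} & \text{if }4m(k+1)\ge1,\\[2mm]
\big(\sqrt m+\sqrt{m+k}\big)^2 & \text{otherwise.}
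\end{cases}
\label{tk}
\end{equation}
If $\rho=1/2$ or $\ell=\infty$, set $t_0=\infty$, $\tilde\rho\equiv1/2$ and $b(t)=t/4$. We shall see that $b$ and $\tilde\rho$ are the integrated current and the density at the defect after a full jam is released, and that the $t_k$ are the passage times of the shock. Finally let
\begin{equation}
\begin{gathered}
\Phi(\rho,\ell)=\int_0^\infty\tilde\rho(t)\,[1-\tilde\rho(t)]\,e^{-\Lambda(t)}\,dt,\\
\Lambda(t)=\int_0^t[1-\tilde\rho(s)]\,ds,\qquad j^*=\frac{a}{4a+2}.
\end{gathered}
\label{Phi}
\end{equation}

\begin{theorem}\label{main}
In the limit (\ref{limit}) the following hold.
\begin{itemize}
\item[(i)] Large rings. If $\ell=\infty$ and $0<a<\infty$, then
\[
J/\gamma\to\min\{\rho(1-\rho),\,j^*\}.
\]
\item[(ii)] Small rings. If $\ell=0$, with $L$ bounded or not, then
\[
J\sim J_0\,\frac{u}{u+f(1-\rho)} .
\]
\item[(iii)] Rare openings. If $a=0$ and $0<\ell\le\infty$, then
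\[
J\sim\frac{\gamma u}{f}\,\Phi(\rho,\ell).
\]
\item[(iv)] Crossover. If $0<a,\ell<\infty$, then
\[
J/\gamma\to\mathcal J=\lim_{T\to\infty}\E Q(T)/T
\]
for the process $Q$ defined next.
\end{itemize}
\end{theorem}

The process $Q$ has opening times $0=\sigma_0<\sigma_1<\cdots$ and starts from $Q(0)=0$. While the defect is open,
\begin{equation}
Q(t)=\min_{\sigma_i\le t}\,[\,Q(\sigma_i)+b(t-\sigma_i)\,].
\label{Q}
\end{equation}
It closes at rate $1-r(t)$, where $r(t)=\tilde\rho(t-\sigma_i)$ for a minimizing $i$. While it is closed, $Q$ is constant, and it reopens at rate $a$.

Parts (i) and (ii) establish the two IMF formulas, with a factor $L/(L-1)$ on small rings. Parts (iii) and (iv) cover the sizes at which both fail. The remaining case $a=\infty$ gives $J\sim J_0$ by the next theorem, which involves no limit. Let $J_{\rm st}$ be the current on the same ring with a static slow bond~\cite{JL} of rate $q=\gamma u/(u+f)$, the effective rate suggested in Ref.~\cite{Turci}.

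\begin{theorem}\label{static}
For all $L,N,u,f,\gamma$,
\begin{gather}
\frac{u}{u+f}J_0\le P_oJ_0\le J\le J_{\rm st}\le J_0,\label{sandwich}\\
\frac{J_{\rm st}}{J}\le1+\sqrt{\frac{\gamma}{2(u+f)}}+\frac{\gamma}{u+f}.\label{fast}
\end{gather}
For any fixed rates, $\limsup_{L\to\infty}\max_NJ<\gamma/4$.
\end{theorem}

The static description is thus exact whenever $u+f\gg\gamma$. On the other hand, the ``TASEP-like'' regime of Ref.~\cite{Turci} is never exactly a TASEP: the top of the parabola is always cut off.

\section{Beyond Mean Field}

Unless $\gamma$ is displayed, we now set $\gamma=1$ and $n=1/f$. We abbreviate ``with probability tending to one'' by w.h.p.

Introduce heights $h_t(x)$, $x\in\mathbb Z$, with
\[
h_t(x)-h_t(x+1)=\eta_t(x),\quad h_t(x+L)=h_t(x)-N .
\]
A jump into $x$ raises $h(x)$ by one, so $h_t(0)$ counts entries into the defect. When the Poisson clock of $x$ modulo $L$ rings,
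\begin{equation}
h(x)\leftarrow\min\{h(x-1),\,h(x+1)+1\},
\label{update}
\end{equation}
unless $x\equiv0$ and the defect is closed. This update preserves order and commutes with minima.

\subsection{Comparison with a static defect}

\begin{proof}[Proof of Theorem~\ref{static}]
Start with the defect open and $h_0(0)=0$. Let $G(x,k)$ be the time at which $h(x)$ reaches $k$. Above the initial profile,
\[
G(x,k)=\max\{G(x-1,k),G(x+1,k-1)\}+W(x,k),
\]
where $(x,k)$ is identified with $(x+L,k-N)$. So $G$ is a maximum of sums of waiting times $W$ along paths, and no path uses a waiting time twice. Away from the defect the $W$ are independent unit exponentials.

At the defect, write $W(0,k)=\xi_k+X_k+Y_k$. The term $\xi_k$ is the residual closed time when the particle becomes ready to enter. The term $X_k$ is the open time it then waits, and $Y_k$ is the total length of the closures that begin during this wait.

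The pairs $(X_k,Y_k)$ are i.i.d.\ and independent of the bulk waiting times, and $X_k$ is a unit exponential. Given $X_k$, the variable $Y_k$ is compound Poisson with mean $fX_k/u$ and variance $2fX_k/u^2$. The defect is open when it is vacated, and it switches autonomously until the next particle is ready. Hence $\E\xi_k\le f/[u(u+f)]$.

We have $G(0,k)/k\to1/J$ almost surely. The convergence also holds in mean, since $G(0,k)$ is bounded by a sum of $O(Lk)$ waiting times with bounded second moments.

Dropping the $\xi_k$ lowers $G$. Since $G$ is convex in the waiting times, replacing $Y_k$ by $fX_k/u$ lowers its mean further. The resulting waiting time $(1+f/u)X_k$ is exponential with rate $q$. This gives $J\le J_{\rm st}$, and $J_{\rm st}\le J_0$ follows by monotonicity.

In the other direction,
\[
G(0,k)\le G_{\rm st}(0,k)+\sum_{i\le k}\big[\xi_i+(Y_i-fX_i/u)_+\big].
\]
The mean of the positive part of a centered variable is at most half its standard deviation. Therefore
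\[
\frac1J-\frac1{J_{\rm st}}\le\frac1u\Big(\frac f{u+f}+\sqrt{f/2}\Big).
\]
Multiplying by $J_{\rm st}\le q$ gives Eq.~(\ref{fast}).

Similarly, $G(0,k)$ exceeds its free counterpart by at most $\sum_{i\le k}(\xi_i+Y_i)$, which is at most the closed time elapsed. Hence $P_o/J\le1/J_0$. The balance of openings and closings gives $uP_c\le fP_o$, which completes Eq.~(\ref{sandwich}).

Finally, let $G_K$ be the last-passage time across a $K\times K$ square with independent exponential weights, of rate $q<1$ on the diagonal and rate $1$ elsewhere. Basu, Sidoravicius and Sly proved that $\lim\E G_K/K>4$ (Theorem~2 of Ref.~\cite{BSS}). For $K=\lfloor L/2\rfloor$, such squares can be placed end to end along $x=0$ in the coordinates $(k+x,k)$, and none overlaps itself. Thus $1/J_{\rm st}\ge\E G_K/K$ for every $N$.
\end{proof}

\subsection{Closures and the density at the defect}

The \emph{jam} is the configuration with all particles queued behind site $0$. Its height function
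\[
w(x)=\min_{k\in\mathbb Z}\,[-kN+(kL-x)_+]
\]
is the largest one that vanishes at $0$.

\begin{lemma}\label{closure}
Suppose the defect is closed during $[s,t]$. Let $h^s$ be the free evolution of $h_s$ with the same clocks. Then
\[
h_t=\min\{h^s_t,\;h_s(0)+w\}.
\]
\end{lemma}

\begin{proof}
The two sides agree at time $s$ because $w$ is maximal. At $x\equiv0$ both stay constant. At any other site the update (\ref{update}) fixes $w$ and commutes with the minimum.
\end{proof}

On large scales the free heights evolve by the Hopf--Lax semigroup
\[
S_t\varphi(x)=\min_y\big[\varphi(y)+t\,g\big((x-y)/t\big)\big].
\]
Here $g(v)=(1-v)^2/4$ for $|v|\le1$, and $g(v)=(-v)_+$ otherwise. Direct calculation gives
\begin{equation}
g(v)\ge\rho(1-\rho)-\rho v+[\rho+g'(v)]^2,
\label{g}
\end{equation}
with equality for $|v|\le1$. In particular, $\varphi(x)\ge-\rho x$ implies $S_t\varphi(x)\ge-\rho x+\rho(1-\rho)t$.

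Let $r^-(t)\le r^+(t)$ be the two one-sided values of the density $-\partial_xS_t\varphi$ at $x=0$. They are the extreme values of $-g'(-y/t)$ over the minimizers $y$. The closing rate depends on a single site, so we need more than the hydrodynamic limit.

\begin{lemma}\label{hydro}
Let $n\to\infty$ with $\liminf L/n>0$. Suppose that $h_0(\lfloor nx\rfloor)/n\to\varphi(x)$ locally uniformly in probability. For the free process:

(a) $h_{nt}(\lfloor nx\rfloor)/n\to S_t\varphi(x)$ locally uniformly in probability.

(b) For $0\le s<t$ and $\epsilon>0$, w.h.p.
\[
\int_s^tr^--\epsilon\le\frac1n\int_{ns}^{nt}\eta_\tau(0)\,d\tau\le\int_s^tr^++\epsilon .
\]

(c) For almost every $t$, $\frac{d}{dt}S_t\varphi(0)=r^\pm(1-r^\pm)$.
\end{lemma}

The proof is in the Appendix. Rescaled heights are $1$-Lipschitz, so every sequence of initial configurations has a convergent subsequence up to additive constants. Bounds obtained from Lemma~\ref{hydro} for all $\varphi$ are therefore uniform over initial configurations.

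\begin{lemma}\label{relax}
On a ring of rescaled length $\ell\in(0,\infty)$, every initial profile satisfies
\begin{equation}
|r^\pm(t)-\rho|\le\sqrt{\ell/(2t)} .
\label{rel}
\end{equation}
Moreover, as $L\to\infty$, a closure lasting at least $3L$ ends in the jam w.h.p., uniformly in the initial configuration.
\end{lemma}

\begin{proof}
Normalize $\varphi(0)=0$. Then
\[
|\varphi(y)+\rho y|\le\rho(1-\rho)\ell\le\ell/4 .
\]
The choice $y=(2\rho-1)t$ gives $S_t\varphi(0)\le\rho(1-\rho)t+\ell/4$. By Eq.~(\ref{g}), a minimizer with density $r$ gives $S_t\varphi(0)\ge\rho(1-\rho)t+t(r-\rho)^2-\ell/4$. This proves Eq.~(\ref{rel}).

Also, $S_{3\ell}\varphi(x)\ge-\rho x+2\rho(1-\rho)\ell$, which is strictly above the rescaled jam profile. Lemmas~\ref{closure} and~\ref{hydro}(a) give the second claim.
\end{proof}

Let $\omega$ be the limit of $w(\lfloor nx\rfloor)/n$. If $\ell=\infty$, then $\omega(x)=(-x)_+$ and $S_t\omega(0)=t/4$. For finite $\ell$,
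\[
S_t\omega(x)=\min_{k\in\mathbb Z}\big[-k\rho\ell+t\,g\big((x-k\ell)/t\big)\big].
\]
Use $g(-v)=g(v)+v$. At $x=0$ and for $k\ge0$, the terms $-k$ and $k$ equal $(t-k\ell)_+^2/(4t)$ plus $k\rho\ell$ and $k(1-\rho)\ell$, respectively. Their densities are $[1\mp\min(1,k\ell/t)]/2$. Hence $S_t\omega(0)=b(t)$.

The expression minimized in Eq.~(\ref{b}) is convex in $k$. Its minimizer passes from $k$ to $k+1$ when
\[
(t-k\ell)_+^2-(t-(k+1)\ell)_+^2=4m\ell t ,
\]
and the solution is $t=t_k$. Thus $r^\pm=\tilde\rho$ except at the times $t_k$, and
\begin{equation}
b'=\tilde\rho(1-\tilde\rho),\qquad b(t)\ge\rho(1-\rho)t .
\label{bprime}
\end{equation}

From now on we drive the defect by independent unit exponentials $E_i',E_i$. Cycle $i$ consists of a closure of length $E_i'/u$ followed by an open period. That period ends when its \emph{hazard} $f\int[1-\eta_t(0)]\,dt$ reaches $E_i$. An initial open period uses $E_0$.

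\subsection{The intermittent plateau}

We prove Theorem~\ref{main}(i). Fix a rescaled time $T$ and any sequence of initial states whose profiles converge to some $\varphi$. The rescaled heights, hazards and switching times are tight, jointly with the $E_i,E_i'$. Consider any limit point, and apply Lemmas~\ref{closure} and~\ref{hydro} conditionally at the successive switching times.

Let $Q(t)$ be the limiting height at the defect and $A(t)=S_t\varphi(0)$ its free counterpart. Both have slopes in $[0,1/4]$. Since $S_t$ commutes with minima, the profile at time $t$ is
\begin{equation}
\varphi_t=\min\Big\{S_t\varphi,\ \min_\sigma\,[Q(\sigma)+S_{t-\sigma}\omega]\Big\}.
\label{profile}
\end{equation}
Here $\sigma$ runs over the opening times up to $t$, and also takes the value $t$ if the defect is closed. During an open period that began at $\sigma$, this gives
\[
Q(t)=\min\{A(t),\,Q(\sigma)+(t-\sigma)/4\}.
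\]

The difference $Z=A-Q\ge0$ is a queue, with two properties.
\begin{itemize}
\item[(P1)] In an open period, $Q'=1/4$ until $Z$ vanishes, and $Z$ then stays zero until the closing. While $Z>0$, Lemma~\ref{hydro}(b,c) gives hazard rate $1/2$.
\item[(P2)] The hazard rate is always at least $1-r^+\ge Q'$. So cycle $i$ transmits at most $E_i$.
\end{itemize}
If $Z$ stays positive, cycle $i$ has length $\lambda_i=E_i'/a+2E_i$ and transmits $E_i/2$. The ratio of the means is $j^*$.

Only $O(T)$ cycles begin before $T$. Below, $o(T)$ denotes an error bounded by a function of $T$ and the $E_i,E_i'$ alone, which is almost surely $o(T)$ as $T\to\infty$.

\emph{Upper bound.} Split $[0,T]$ into closed time $T_c$, open time $T_+$ with $Z>0$, and open time $T_0$ with $Z=0$. By (P1) and the law of large numbers, $T_c\ge T_+/(2a)-o(T)$. Hence $T_+/4\le j^*(T-T_0)+o(T)$, and
\begin{equation}
Q(T)-Q(0)\le j^*T+\int_{\text{open},\,Z=0}(Q'-j^*)\,dt+o(T).
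\label{upper}
\end{equation}

Fix $0<\delta<1/4-j^*$ and let $\zeta_i=(j^*+\delta)\lambda_i-E_i/2$. These variables are i.i.d.\ with positive mean. Call cycle $i$ \emph{escaping} if $\zeta_i+\dots+\zeta_k>0$ for all $k\ge i$. This has positive probability. By the ergodic theorem, the gaps between escaping indices among the first $O(T)$ cycles are $o(T)$.

Consider a time interval on which $A'\ge j^*+\delta$. Once an escaping cycle $i$ starts in it, $Z$ stays positive for the rest of the interval. Indeed, by induction $Z\ge\zeta_i+\dots+\zeta_k$ throughout the open part of cycle $k$. By (P2), the amount transmitted with $Z=0$ in the interval is therefore $o(T)$.

Only boundedly many such intervals are needed. Since $\varphi$ has slopes in $[-1,0]$,
\[
tA(t)-t^2/4=\min_y\big[t\varphi(y)+ty/2+y^2/4\big].
\]
The right side is concave in $t$, so $A''\le1/(2t)$ as a distribution. Cut $[\delta T,T]$ into $\lceil\delta^{-2}\rceil$ equal windows. Within a window $A'$ increases by at most $\delta$. The times at which $A'\ge j^*+2\delta$ thus lie in an initial part of the window on which $A'\ge j^*+\delta$.

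As $Q'=A'$ almost everywhere on $\{Z=0\}$, the integral in Eq.~(\ref{upper}) is at most $3\delta T+o(T)$. For large $T$ it follows that $\E[Q(T)-Q(0)]\le(j^*+4\delta)T$, whatever the initial states. Microscopic fluxes are dominated by Poisson variables, so their means converge. Averaging over the stationary initial state gives $\limsup J\le j^*$. Equation~(\ref{sandwich}) gives $\limsup J\le\rho(1-\rho)$.

\emph{Lower bound.} Let $j=\min\{\rho(1-\rho),j^*\}$. Suppose that $\varphi(y)\ge-\rho y$ within distance $T$ of the defect and of a point $x$. Then $A(s)\ge js$ for $s\le T$, by Eq.~(\ref{g}). Given $t\le T$, let $s\le t$ be the last time with $Z=0$. By (P1),
\[
Q(t)\ge A(s)+j^*(t-s)-o(T)\ge jt-o(T).
\]
Since $\omega(x)\ge-\rho x$, Eqs.~(\ref{g}) and~(\ref{profile}) yield
\begin{equation}
\varphi_T(x)\ge-\rho x+jT-o(T).
\label{local}
\end{equation}

To pass to an arbitrarily large ring, cut it into arcs $I$ of length between $3Tn$ and $6Tn$. Put
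\[
M_I(t)=\frac1{Tn}\min_{x\in I}\big[h_t(x)+Nx/L\big],
\]
which is nondecreasing in $t$. Fix $0<\delta<j/2$, and set $\theta=\delta^{-1}\ln4$ and $\epsilon=e^{-\theta(j-\delta)}$.

Choose $T$ large and then $n$ large. For every initial state and every arc, with probability at least $1-\epsilon$,
\[
M_I(Tn)\ge\min_{I'}M_{I'}(0)+j-\delta ,
\]
where $I'$ runs over $I$ and its two neighbors. For arcs within $2Tn$ of the defect this is Eq.~(\ref{local}). The other arcs evolve freely w.h.p., and it follows from Lemma~\ref{hydro}(a) and Eq.~(\ref{g}).

Consequently $\Psi=\sum_Ie^{-\theta M_I}$ satisfies
\[
\E\Psi(Tn)\le\big(3e^{-\theta(j-\delta)}+\epsilon\big)\Psi(0)=e^{-\theta(j-2\delta)}\Psi(0).
\]
Iterating and applying Jensen's inequality gives $J\ge j-2\delta$. This proves Theorem~\ref{main}(i). \qed

\section{Finite-size Effects}

\subsection{Small rings}

We prove Theorem~\ref{main}(ii). Let $\mu$ be the stationary law of the particles conditioned on an open defect, and let $\mu_t$ be its free evolution. Both measures dominate the part of $\mu$ that evolves without closing up to time $t$. That part has mass at least $1-ft$, so the total variation distance between $\mu$ and $\mu_t$ is at most $ft$.

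For fixed $K$ we have $fKL\to0$. Averages under $\mu$ therefore agree, up to $o(1)$, with free time averages over $[0,KL]$.

By order preservation, the mean free flux over this interval differs from $J_0KL$ by at most $L$. If $L\to\infty$, the time average of $\eta(0)$ is within $\sqrt{2/K}+o(1)$ of $\rho$, by Eq.~(\ref{rel}) and Lemma~\ref{hydro}(b) on the scale $L$. For bounded $L$ we use the ergodic theorem for a finite chain instead.

Letting $K\to\infty$ gives $J\sim P_oJ_0$ and $uP_c\sim fP_o(1-\rho)$, which is the claim. \qed

\subsection{The scaling function}

We prove Theorem~\ref{main}(iii). Equations~(\ref{burst}) and~(\ref{sandwich}) give $J\to0$ and $P_o\to0$. We first show that, for each fixed $K\ge1$, the stationary state satisfies w.h.p.
\begin{equation}
h(x)=h(0)+w(x)\quad\text{for }|x|\le Kn .
\label{jam}
\end{equation}
This needs an argument because $L$ may be much larger than $1/u$.

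Run a free process $\bar h$ with $N$ particles and the same clocks, so that the two configurations are jointly stationary for all real times. Put $c=\rho(1-\rho)/4$. The maximal ergodic inequality states that, for a stationary nonnegative sequence $(V_i)$,
\[
\mathbb P\Big(\sup_k\frac1k\sum_{i\le k}V_i>v\Big)\le\E V_1/v .
\]
Apply it to successive backward time blocks of length $n$. The flux of $h$ in a block has mean $o(n)$. So does the shortfall of the flux of $\bar h$ below $4cn$, by Lemma~\ref{hydro}(a). Hence w.h.p., for all $s\ge2n$,
\[
h_0(0)-h_{-s}(0)\le cs,\qquad \bar h_0(0)-\bar h_{-s}(0)\ge2cs .
\]
Thus $\Delta_t=h_t(0)-\bar h_t(0)$ satisfies $\Delta_{-s}\ge\Delta_0+cs$ for these $s$.

Let $D_t=\min_x[h_t(x)-\bar h_t(x)]$. It does not decrease during open periods. Lemma~\ref{closure} and the maximality of $w$ then give, for $t'<t$,
\[
D_t\ge\min\Big\{D_{t'},\ \inf_{t'\le s\le t}\Delta_s\Big\}.
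\]
Take $t=-s_0$ with $s_0=Kn/c$. Since $D_{t'}\ge\Delta_{t'}-L\to\infty$ as $t'\to-\infty$, we get $D_{-s_0}\ge\Delta_0+Kn$.

The defect is closed throughout $[-s_0,0]$ except with probability $P_o+us_0\to0$. On that event Lemma~\ref{closure} gives
\[
h_0(x)-h_0(0)\ge\min\{\bar h_0(x)-\bar h_0(0)+Kn,\ w(x)\}.
\]
Two height functions vanishing at $0$ differ by at most $|x|$ at $x$. This proves Eq.~(\ref{jam}).

Openings occur at a constant rate from closed states. A typical opening therefore sees the stationary law conditioned on a closed defect. As $P_c\to1$, its rescaled profile converges to $\omega$.

By Lemma~\ref{hydro}, the rescaled open time converges in law to a variable $t_f$ with $\mathbb P(t_f>t)=e^{-\Lambda(t)}$. This variable is finite, because $\Lambda\ge b\to\infty$. Likewise $B/n$ converges in law to $b(t_f)$. Equation~(\ref{geom}) gives uniform integrability, so
\[
\frac{\bar B}{n}\to\E\,b(t_f)=\int_0^\infty b'e^{-\Lambda}\,dt=\Phi .
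\]
Equation~(\ref{burst}) completes the proof. \qed

For $1/4\le\rho\le3/4$ and $\rho\neq1/2$, the function $\Phi$ takes the form
\[
\Phi=\sum_{k\ge0}\int_{t_{k-1}}^{t_k}\frac{t^2-k^2\ell^2}{4t^2}\,e^{-t/2}\prod_{i=0}^{k-1}\Big(\frac t{t_i}\Big)^{\varsigma\ell/2}dt ,
\]
with $t_k=(2k+1)\ell/(2|1-2\rho|)$. For $L=500$ and $\rho=0.3$, the first shock arrives after a time $625/\gamma$. This agrees with the value of about $600/\gamma$ that Ref.~\cite{Turci} obtained by numerical integration.

\subsection{The crossover}

We prove Theorem~\ref{main}(iv). Start with an opening on the jam and condition on the $E_i,E_i'$. Lemmas~\ref{closure} and~\ref{hydro}(a) show inductively that the profile in an open period converges to
\[
\min_{\sigma_i\le t}\,[Q(\sigma_i)+S_{t-\sigma_i}\omega].
\]
At $x=0$ this is Eq.~(\ref{Q}).

All the branches have densities at $x=0$ on the same side of $1/2$. Lemma~\ref{hydro}(c) therefore forces $r^-=r^+=r$ almost everywhere, so $r$ is well defined. By Lemma~\ref{hydro}(b) the hazard converges. The next closing time then converges for all but countably many values of $E_i$, which closes the induction. Hence the mean flux up to time $nT$, divided by $n$, is a function $F_n(T)$ that converges to $\E Q(T)$.

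Now start from any state, and let $R$ be the first opening on the jam. By Eq.~(\ref{rel}), the defect closes within a time $O(n)$ with probability bounded below. The closure lasts between $3L$ and $4L$ with probability bounded below, since $uL\to a\ell\in(0,\infty)$. Lemma~\ref{relax} then gives $\E R\le Cn$, with $C$ independent of $n$ and of the state.

The fluxes in $[0,nT]$ and $[R,R+nT]$ differ in mean by at most $\E R$. Starting from stationarity gives
\[
|J-F_n(T)/T|\le C/T .
\]
Letting $n\to\infty$ and then $T\to\infty$ shows that $\mathcal J$ exists and that $J\to\mathcal J$. \qed

\subsection{Reduction and enhancement}

\begin{proposition}
Let $0<\ell<\infty$.

(a) We have $\Phi(1/2,\ell)=1/2$. For $\rho\ne1/2$, the value $\Phi(\rho,\ell)$ lies strictly between $\rho$ and $1/2$, and it tends to $\rho$ as $\ell\to0$.

(b) For $\rho\neq1/2$ and $\ell\to\infty$,
\[
\Phi-\tfrac12\sim
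\begin{cases}
(2\rho-1)\,e^{-\ell/(4|1-2\rho|)}, & m\ge1/4,\\
\tfrac{\varsigma}{2}\,e^{-2m\ell}, & m\le1/4 .
\end{cases}
\]

(c) For $0<a<\infty$, we have $\mathcal J<j^*$ if $\rho<1/2$, and $\mathcal J=j^*$ if $\rho=1/2$. If $0<\rho-1/2\le1/(8a+4)$, then $\mathcal J>j^*$.
\end{proposition}

\begin{proof}
(a) Equation~(\ref{Phi}) says that $\Phi=\E\tilde\rho(t_f)$. This gives the comparison with $1/2$ and, with Eq.~(\ref{rel}), the limit $\ell\to0$.

For the comparison with $\rho$, put $p=\Lambda(t)/t$. Equation~(\ref{bprime}) and Jensen's inequality give
\[
\rho(1-\rho)\le b(t)/t\le p(1-p),
\]
so $p$ lies between $\rho$ and $1-\rho$. If $\rho<1/2$, then $b\ge\rho(1-\rho)t\ge\rho\Lambda$. If $\rho>1/2$, then $b\le(1-p)\Lambda\le\rho\Lambda$. Both comparisons are strict for $0<t<t_0$. Now evaluate at $t_f$ and use $\E b(t_f)=\Phi$ and $\E\Lambda(t_f)=1$.

(b) Only the event $t_f>t_0$ contributes to $\Phi-1/2$, and it has probability $e^{-t_0/2}$. Given this event, $t_f/\ell$ concentrates at $t_0/\ell$ if $\rho\le3/4$. If $\rho>3/4$ it concentrates at $1$, since the defect cannot close while $\tilde\rho=1$. In both cases $\tilde\rho(t_f)-1/2\to(\varsigma/2)\min(1,\ell/t_0)$ in probability. Insert Eq.~(\ref{tk}).

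(c) The numbers of openings and closings differ by at most one. So $\E\int_{\rm open}(1-r)\,dt$ equals $a$ times the mean closed time, up to $O(1)$. Using $Q'=r(1-r)$ and writing $z=r-1/2$, we obtain
\[
\mathcal J-j^*=\lim_{T\to\infty}\frac1T\,\E\int_{{\rm open}\,\cap[0,T]}z\Big(\frac1{4a+2}-z\Big)dt .
\]
For $\rho=1/2$ we have $z=0$, and for $\rho<1/2$ we have $z\le0$. For $1/2<\rho\le3/4$, Eqs.~(\ref{rhot}) and~(\ref{tk}) give $0\le z\le2\rho-1$. This determines the signs.

Openings on the jam recur with finite mean spacing. Each is followed, with fixed positive probability, by an open period lasting until $t_1$. The integrand is nonzero on $(t_0,t_1)$, so the inequalities are strict.
\end{proof}

For rare openings, finite-size corrections thus decay as $e^{-L/L^*}$ with
\[
L^*=\frac\gamma f\times
\begin{cases}
4|1-2\rho|, & m\ge1/4,\\
1/(2m), & m\le1/4 .
\end{cases}
\]
The asymmetry has a simple origin. The shock brings the same current to the defect at densities $\rho$ and $1-\rho$. At high density, however, it also keeps the site occupied and delays the closing.

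\subsection{Extended defects}

Let the defect now cover $d$ consecutive sites and close only when all of them are empty.

\begin{proposition}
For fixed $d$, Theorem~\ref{main}(i) holds with $j^*=a/(4a+2^{2-d})$. Theorem~\ref{main}(iii) holds for finite $\ell$, with $\Lambda(t)=\int_0^t(1-\tilde\rho)^d\,ds$ in Eq.~(\ref{Phi}).
\end{proposition}

\begin{proof}
Lemmas~\ref{closure} and~\ref{relax} are unchanged, and $J\le J_0$ by order preservation. The comparison in the Appendix applies to any fixed finite set of sites. It places the hazard rate between $(1-r^+)^d$ and $(1-r^-)^d$.

In (P1), the hazard rate becomes $2^{-d}$. A cycle with $Z>0$ then has length $E_i'/a+2^dE_i$ and transmits $2^{d-2}E_i$, which gives the new $j^*$. Property (P2) was used only where $Q'\ge j^*$. There the hazard rate is at least $(j^*)^{d-1}Q'$, which suffices.

For the second claim, $uL\to0$, so closures end in the jam w.h.p.\ by Lemma~\ref{relax}. By Eq.~(\ref{rel}), open times divided by $n$ have uniform exponential tails. Hence $P_c\to1$ and $B/n$ is uniformly integrable. We conclude as before from $J=uP_c\bar B$.
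\end{proof}

\section{Conclusion}

When a dynamical defect closes slowly, its current is fixed by the density and by the two ratios $u/f$ and $fL/\gamma$. We have proved that the IMF formulas of Ref.~\cite{Turci} are exact at the two ends of the size range and have derived the current between them. Deep in the intermittent regime, the reduction and enhancement seen in simulations are given by the explicit function $\Phi$, and the full burst distribution is that of $b(t_f)$. For translation on a closed loop, the model predicts that size effects matter when the loop is no longer than about $\gamma/f$, the distance a free ribosome travels in one folding time.

Some questions remain. We have no error rate in $f/\gamma$. For finite $a$ and $\ell$, the current is given by the recursion (\ref{Q}) and not in closed form. When $f/\gamma$ and $u/\gamma$ are both of order one, we have only the bounds of Theorem~\ref{static}. Open boundaries are not treated.

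\appendix
\section{Proof of Lemma~\ref{hydro}}

We use two published facts about the TASEP on $\mathbb Z$. First, let $H^y$ be the height process started from the step $(y-x)_+$. Rost's law of large numbers~\cite{Rost} states that
\[
H^{\lfloor ny\rfloor}_{nt}(\lfloor nx\rfloor)/n\to t\,g((x-y)/t)
\]
in probability. The convergence is locally uniform, by monotonicity in each variable. Second, each Bernoulli product measure is an extremal stationary law~\cite{Liggett}, so its stationary process is ergodic in time.

(a) The update commutes with minima. On $\mathbb Z$ this gives the envelope formula~\cite{Sepp99}
\begin{equation}
h_t(x)=\min_y\,[\,h_0(y)+H_t^y(x)\,].
\label{envelope}
\end{equation}
Except with exponentially small probability, information travels at speed less than $2$. The minimum can thus be restricted to a bounded rescaled range, and Rost's theorem gives (a) on $\mathbb Z$. Over times shorter than $L/20$, the ring agrees locally w.h.p.\ with a process on $\mathbb Z$. Finitely many such steps and the semigroup property give (a) on the ring.

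(b) Strong forms of local equilibrium are known~\cite{BM}. We prove the time-integrated form needed here by the comparison method of Ref.~\cite{Cator}.

Under common clocks, the step configurations $\eta^y$ increase with $y$. If $y$ minimizes Eq.~(\ref{envelope}) at $x=1$, then
\[
\eta_t(0)=h_t(0)-h_t(1)\le\eta^y_t(0).
\]
If $y'$ is a minimizer at $x=0$ for a second process $\bar h$, then likewise $\bar\eta_t(0)\ge\eta_t^{y'}(0)$. Hence $y\le y'$ implies $\eta_t(0)\le\bar\eta_t(0)$.

Fix $t>0$ and $\kappa>0$, and put $\alpha=r^+(t)+\kappa$. We may assume $\alpha<1$, as the desired upper bound is otherwise trivial. Restart the process at time $n(t-\delta)$, with $\delta$ small enough that the ring can be replaced by $\mathbb Z$. At that time start $\bar\eta$ from the Bernoulli measure of density $\alpha$.

Every minimizer $y$ of $S_{t-\delta}\varphi(y)+\delta g(-y/\delta)$ satisfies $-g'(-y/\delta)\le r^+(t)$. Thus $y\le(2r^+(t)-1)\delta$. The unique macroscopic minimizer for $\bar\eta$ is $(2\alpha-1)\delta$, which is strictly larger.

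This separation persists for times in a neighborhood of $t$. By uniform convergence, it holds w.h.p.\ for the microscopic minimizers throughout that neighborhood. There $\eta(0)\le\bar\eta(0)$. By ergodicity, the time average of $\eta(0)$ over any fixed subinterval is w.h.p.\ at most $r^+(t)+2\kappa$.

Almost every $t$ is a Lebesgue point of $r^+$. Vitali's covering theorem then provides finitely many disjoint intervals of this kind that cover the time range up to measure $\kappa$, and on each of which the average of $r^+$ is at least $r^+(t)-\kappa$. Summing and letting $\kappa\to0$ gives the upper bound. The lower bound follows in the same way with $\alpha=r^-(t)-\kappa$.

(c) The function $S_t\varphi(0)$ is Lipschitz in $t$, hence differentiable almost everywhere. At such a time, every minimizer $y$ gives a differentiable function of $t$ that touches it from above. With $v=-y/t$ and $r=-g'(v)$, the common derivative is $g(v)-vg'(v)=r(1-r)$. \qed

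\end{document}
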